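# Local coefficients and χ-data for toral supercuspidal representations

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $G$ be a quasi-split reductive group over a $p$-adic field, and let $M$ be a maximal Levi subgroup. The Langlands–Shahidi $\gamma$-factors of a generic representation of $M$ are expected to equal the Artin factors of its parameter. We prove this, root numbers included, for every generic toral supercuspidal representation and its Kaletha parameter, provided that $p$ is large. The group may be exceptional and the torus may be ramified. The proof consists of two results.

(i) The local coefficient is computed by moving the standard Whittaker datum to one adapted to the representation. The answer involves a Weil index.

(ii) This Weil index is the product, over Galois orbits of roots, that the Langlands–Shelstad $\chi$-data predict.

## 1. Introduction

### 1.1 Historical background

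Let $F$ be a finite extension of $\mathbb Q_p$, let $G$ be a quasi-split connected reductive group over $F$, and let $P=MN$ be a maximal parabolic subgroup. The group ${}^LM$ acts on the dual nilradical by a representation $r=r_1\oplus\dots\oplus r_k$. Shahidi [Sh1] used local coefficients to define factors $\gamma(s,\pi,r_i,\psi)$ for irreducible generic representations $\pi$ of $M(F)$. If $\varphi$ is the parameter of $\pi$, one expects that
$$\gamma(s,\pi,r_i,\psi)=\gamma(s,r_i\circ\varphi,\psi).\tag{1.1}$$

This holds for principal series [KS], and its analogue over function fields holds for Lafforgue's parameters [GL]. For supercuspidal representations over $p$-adic fields, the known cases include Rankin–Selberg products, exterior and symmetric squares [CST], their twisted and Asai forms [She], [Shk], and the Asai cube [HL]. Classical groups are reached by transfer to $\mathrm{GL}_n$. These proofs are global, and they rest on the correspondence for $\mathrm{GL}_n$. The paper [DS] is a recent step in the same direction. For Levi subgroups of type $E_6$ or $E_7$, we know of no published supercuspidal case.

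Kaletha [Ka1] attached parameters to the regular supercuspidal representations of tame groups. His construction has been compared with the correspondence for $\mathrm{GL}_n$ [OT], with twisted endoscopy for classical groups [Oi], and with the Fargues–Scholze parameters [CF]. None of these comparisons gives (1.1) for a general group.

We use two ideas from Tam's thesis [Tam] on the essentially tame correspondence.

(i) A Whittaker-normalized constant can be read off from the element that carries the standard Whittaker datum to a datum adapted to the type. For automorphic induction this element is measured by a Vandermonde determinant.

(ii) The correction to the inducing character factors over Galois orbits of roots. Its factors are signs of finite symplectic modules on one side and $\chi$-data on the other.

### 1.2 Main results

A regular supercuspidal representation attached to a pair $(S,\theta)$ is *toral* if $\theta$ has positive depth along every coroot of $M$. The depths may vary with the coroot. For large $p$ this class contains the epipelagic representations, and in particular the simple supercuspidal ones. We fix $\psi$ trivial on $\mathfrak p_F$ and non-trivial on $\mathfrak o_F$.

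**Theorem 1.1.** *Suppose that $p$ exceeds a bound depending only on the absolute root datum of $G$ and on $e(F/\mathbb Q_p)$. Let $\pi$ be a generic toral supercuspidal representation of $M(F)$, and let $\varphi$ be its parameter in the sense of [Ka1]. Then (1.1) holds for every $i$. The same equality holds for the $L$-factors and the $\varepsilon$-factors.*

By multiplicativity, (1.1) then holds for every generic representation with toral supercuspidal support. We do not treat small $p$, or supercuspidal representations whose depth-zero part lives on a group other than a torus.

**The first result.** Let $X$ be the differential of $\theta$, and put $a_\alpha=\langle X,H_\alpha\rangle$. The role of the Vandermonde determinant is played by
$$m=\prod_{\alpha\text{ in }N}\alpha^\vee(a_\alpha)^{-1}.$$
Theorem 5.2 expresses the local coefficient through the action of $m$ on the type, a Weil index $\Lambda(X)$, and possibly a rank-one local coefficient.

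**The second result.** Theorem 6.1 evaluates $\Lambda(X)$. We move $X$ along a line and show that the discrepancy with the Galois side has no residues. Milnor's exact sequence then makes it constant.

Several other ideas are borrowed. The link between Kostant sections and Whittaker data comes from [Kot] and [DR], and the microlocal point of view goes back to Howe (see also [NV]). Moving a type along a line in the building is the method of covers [BHK], [KY]. The group $S^\sharp$ below is a version of Kaletha's double cover [Ka2], and its metaplectic lift is a version of Kudla's splitting [Ku].

### 1.3 Outline of the article

Section 2 treats Whittaker data. Section 3 describes the representations and their parameters. Section 4 defines the two quantities to be compared. Sections 5 and 6 prove the two results and deduce Theorem 1.1.

## 2. Basic setup

We write $G$ for $G(F)$ when no confusion can arise, and use the following notation.

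(i) $\Gamma$ is the Galois group of $F$, and $\lambda_{K/F}$ is the Langlands constant.

(ii) $\mathfrak w(q)$ is the Weil index of $\psi\circ q$, for a quadratic form $q$.

(iii) $\langle\,,\rangle$ is an invariant form on $\mathfrak g$. We put $L^*=\{Y:\langle Y,L\rangle\subset\mathfrak p_F\}$ and require $\mathfrak g_{y,t+}^*=\mathfrak g_{y,-t}$.

(iv) $x\doteq y$ means that $x/y$ is a positive real number unchanged by unramified twists of the representation.

The bound on $p$ ensures that this form exists, that all tori in $G$ are tame, and that $p$ exceeds the number of roots and the order of the Weyl group. It also ensures that $\exp$ converges on topologically nilpotent elements, and that the depth gained by long commutators absorbs the denominators of the Campbell–Hausdorff series. One bound suffices because the splitting fields of the tori have bounded degree.

### 2.1 Root systems

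Fix an $F$-pinning $(B_0=TU_0,\{X_\alpha\})$ with $P\supset B_0$. Let $\bar P=M\bar N$ be the opposite parabolic subgroup, and put $B_M=B_0\cap M$.

For a maximal torus $S\subset M$, let $\Phi$, $\Phi_M$, $\Phi_N$ be its absolute roots in $G$, $M$, $N$. Write $\Phi_N=\bigsqcup\Phi_i$, where the coroots of $\Phi_i$ are the weights of $r_i$. Fix $Z$ in the centre of $\mathfrak m$ with $\langle Z,H_\alpha\rangle=i$ for $\alpha\in\Phi_i$.

Let $F_\alpha$ and $F_{\pm\alpha}$ be the fields of definition of $\alpha$ and $\{\pm\alpha\}$. The root is *symmetric* if they differ, and $\kappa_\alpha$ is then the quadratic character of $F_\alpha/F_{\pm\alpha}$. For $X\in\mathfrak s$ we put $a_\alpha=\langle X,H_\alpha\rangle\in F_\alpha$.

### 2.2 Langlands–Shahidi factors

Write $\psi_Y(u)=\psi\langle Y,\log u\rangle$. Let $E$ be the sum of negative simple root vectors with $\langle E,X_\alpha\rangle=1$. Let $\dot w$ be the Tits lift of $w=w_Mw_G$, the product of the two longest elements. Then
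$$E=E_M+e_-,\qquad \mathrm{Ad}(\dot w)E=E_M+e_+,$$
with $E_M\in\mathfrak m$, $e_-\in\bar{\mathfrak n}$ and $e_+\in\mathfrak n$.

Choose the pinning so that $\pi$ has a $\psi_{E_M}$-Whittaker functional $\ell$. Let $J:I_P(\pi)\to I_{\bar P}(\pi)$ be the standard intertwining operator between normalized inductions. The local coefficient is defined by
$$\int_{\bar N}\ell(f(\bar n\dot w))\psi_{e_+}(\bar n)^{-1}d\bar n=C(\pi)\int_N\ell(Jf(n))\psi_{e_-}(n)^{-1}dn.\tag{2.1}$$
It is a rational function of the unramified twist of $\pi$.

We use the following facts from [Sh1, Theorem 3.5, §§4, 7], [Sh2, Ch. 8] and [KS]. Conventions on duals and on the sign of $\psi$ are fixed by (S2).

**(S1)** $C(\pi)=c\,\omega_\pi(z)\prod_i\gamma(0,\pi,r_i,\psi)$. Here $c\in\mathbb C^\times$ and $z\in Z(M)$ depend only on the measures and Weyl representatives.

**(S2)** Equation (1.1) holds for principal series.

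**(S3)** For $i\ge2$, the factor $\gamma(s,\pi,r_i,\psi)$ is the first factor of a pair $(G_i,M)$ with fewer constituents. Here $G_i$ is an endoscopic group containing $M$ as a Levi subgroup, as observed by Arthur. Identifying the L-groups may require a $z$-extension and a twist of $\pi$ by a character.

**(S4)** If $\pi$ is unitary, then $|\gamma(s,\pi,r_i,\psi)|=1$ on $\mathrm{Re}\,s=1/2$. If $\pi$ is tempered, then $L(s,\pi,r_i)^{-1}$ is the normalized numerator of this factor.

### 2.3 Adapted Whittaker data

A Borel subgroup $B$ with unipotent radical $U$ is *adapted* to $X\in\mathfrak g$ if $\langle X,\cdot\rangle$ vanishes on $[\mathfrak u,\mathfrak u]$ and is non-zero on each simple root space. Thus $\psi_X$ is a generic character of $U$. We recall three facts from [Kos].

(i) The elements of $E+\mathfrak b_0$ are regular, and $U_0$ acts simply transitively on those with given invariants.

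(ii) An adapted Borel subgroup is opposite to every Borel subgroup whose Lie algebra contains $X$.

(iii) If $X\in\mathfrak s$ is regular, the adapted Borel subgroups form a torsor under $S/Z(G)$.

Let $X\in E_M+\mathfrak b_M$. There is a unique $u_0\in U_0$, polynomial in $X$, with $\mathrm{Ad}(\dot wu_0)(X+e_-)=X+e_+$. If $\mathrm{ad}X$ is invertible on $\mathfrak n$, there are unique $n_+\in N$ and $n_-\in\bar N$ with $\mathrm{Ad}(n_\pm)X=X+e_\pm$. The element
$$m=n_+^{-1}\dot wu_0n_-\tag{2.2}$$
then centralizes $X$.

**Lemma 2.1.** *If $X$ is regular semisimple, then*
$$m=\prod_{\alpha\in\Phi_N}\alpha^\vee(a_\alpha)^{-1},\qquad\langle E,\log u_0\rangle=-\sum_{\alpha\in\Phi_N}a_\alpha.$$

*Proof.* We work over $\bar F$. The group $U_0\cap M$ fixes $e_\pm$, so we may assume that $X=E_M+Y$ with $Y\in\mathfrak t$.

For $v$ in the Weyl group, let $u_v\in U_0$ carry $E+Y$ to $E+v^{-1}Y$. Then $u_0=u_w$. Pairing this relation with $\rho^\vee$ gives
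$$\langle E,\log u_w\rangle=\langle w^{-1}Y-Y,\rho^\vee\rangle=-\sum_{\Phi_N} a_\alpha.$$

Let $\bar n(Y)\in\bar U_0$ carry $Y$ to $E+Y$, and define $t_v(Y)\in T$ by
$$u_v\bar n(Y)=\bar n(v^{-1}Y)\dot v^{-1}t_v(Y).$$
Then $m$ corresponds to $t_w(Y)$. When lengths add, we have $t_{v_1v_2}(Y)=v_1(t_{v_2}(v_1^{-1}Y))\,t_{v_1}(Y)$. For a simple reflection, a calculation in $\mathrm{SL}_2$ gives $u_v=\exp(-a_\alpha X_\alpha)$ and $t_v=\alpha^\vee(a_\alpha)^{-1}$. The formula follows from a reduced expression for $w$. ∎

The group $B=n_-^{-1}B_0n_-$ is adapted to $X$. For $Q=P$ or $\bar P$, and a functional $\ell'$ on $\pi$ that is equivariant for $(U\cap Q,\psi_X)$, we have the Jacquet functional
$$\Omega_Q(\ell')f=\int_{(U\cap Q)\backslash U}\ell'(f(u))\psi_X(u)^{-1}du.$$
Apply (2.1) to the translate of $f$ by $n_-$, and use (2.2). This gives
$$\Omega_P(\ell\circ\pi(m))\doteq C(\pi)\,\psi\Big(-\sum_{\Phi_N} a_\alpha\Big)\,\Omega_{\bar P}(\ell)\circ J.\tag{2.3}$$

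## 3. Toral supercuspidal representations

In this section we restate Kaletha's construction in terms of the Weil representation over $F$. We then compute $r\circ\varphi$.

### 3.1 Weil representations

Let $X\in\mathfrak s$ be regular. The space $V=\mathfrak g/\mathfrak s$ is symplectic for $(v,v')=\langle X,[v,v']\rangle$. It decomposes as $V_M\oplus\mathfrak n\oplus\bar{\mathfrak n}$, where $V_M=\mathfrak m/\mathfrak s$. Let $(\rho,\mathcal S)$ be its smooth Heisenberg representation, so that
$$\rho(v)\rho(v')=\psi(\tfrac12(v,v'))\rho(v+v').$$
Let $\mathcal S_M$ be that of $V_M$. The following facts are standard [MVW, Ch. 2], [Th].

**(W1)** Let $\mathfrak h\subset\mathfrak j$ be mutually dual lattices and let $L$ be a Lagrangian. The image $\bar L$ of $L\cap\mathfrak j$ in $\mathfrak j/\mathfrak h$ is Lagrangian. Restriction identifies the line of $L$-invariant functionals on $\mathcal S$ with the line of $\bar L$-invariant functionals on $\mathcal S^{\mathfrak h}$.

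**(W2)** A pro-$p$ subgroup of the metaplectic double cover that stabilizes a self-dual lattice fixes the vector fixed by that lattice.

**(W3)** If $g-1$ is invertible, a lift of $g\in\mathrm{Sp}(V)$ with trace $t$ equals
$$t\int_V\psi\Big(\tfrac14\big(\tfrac{g+1}{g-1}v,v\big)\Big)\rho(v)\,dv.$$

Let $S^\sharp$ be the group of pairs $\mathbf s=(s,(\delta_\beta)_{\beta\in\Phi_M})$, where the family $\delta_\beta\in F_\beta^\times$ is Galois equivariant and $\delta_\beta/\delta_{-\beta}=\beta(s)$. It surjects onto $S$ by Hilbert's Theorem 90. Let $D$ act on $\mathfrak g_\beta$ by $D_\beta=\delta_\beta-\delta_{-\beta}$, and put $q_{\mathbf s}(v)=\frac12(Dv,v)$.

**Lemma 3.1.** *There is a unitary action $\iota$ of $S^\sharp$ on $\mathcal S_M$, lifting the action of $S$ on $V_M$, such that $\mathrm{tr}\,\iota(\mathbf s)$ has phase $\mathfrak w(q_{\mathbf s})$ for regular $s$.*

*Proof.* We work on the summand $V_\beta$ belonging to one orbit of $\Gamma\times\{\pm1\}$. If $\beta$ is asymmetric, then $q_{\mathbf s}$ is hyperbolic. We take the natural action on half-densities on an invariant Lagrangian, which has positive trace.

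Let $\beta$ be symmetric, with conjugation $\tau$. Choose a root vector over $F_\beta$ and write $[X_\beta,\tau X_\beta]=f_\beta H_\beta$. The form $q_{\mathbf s}$ is the trace of $D_\beta a_\beta f_\beta$ times the norm form. Hence
$$\mathfrak w(q_{\mathbf s})=\lambda_{F_\beta/F_{\pm\beta}}\,\kappa_\beta(D_\beta a_\beta f_\beta).\tag{3.1}$$
Let $D,D',D''$ belong to $\mathbf s,\mathbf s',\mathbf{ss}'$. The Cayley transforms in (W3) of $s$ and $s'$ add up to $2D''/DD'$. The product of the two lifts therefore has trace of phase
$$\mathfrak w(q_{\mathbf s})\,\mathfrak w(q_{\mathbf s'})\,\mathfrak w\Big(\tfrac12\big(\tfrac{D''}{DD'}v,v\big)\Big).$$
This equals $\mathfrak w(q_{\mathbf{ss}'})$ by (3.1), since $\lambda_{F_\beta/F_{\pm\beta}}^2=\kappa_\beta(-1)=\kappa_\beta(a_\beta^2)$. A generically multiplicative map extends to a homomorphism. ∎

Each coroot has the lift
$$\alpha^\sharp(t)=\big(\alpha^\vee(t),(t^{\max(\langle\beta,\alpha^\vee\rangle,0)})_\beta\big).$$
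We put $m^\sharp=\prod_{\Phi_N}\alpha^\sharp(a_\alpha)^{-1}\in S^\sharp$.

### 3.2 The correspondence

Let $\theta$ be a character of $S$. Choose $X\in\mathfrak s$ with $\theta=\psi_X$ on $S_{0+}$. It is determined modulo $\mathfrak s_0$. Put $d_\alpha=\max(0,-\mathrm{val}\,a_\alpha)$, and call $\alpha$ *wild* if $d_\alpha>0$ and *tame* otherwise.

The tame roots are the roots of a twisted Levi subgroup $G^0$, and $X\equiv X_0\bmod\mathfrak s_0$ with $X_0$ central in $\mathfrak g^0$. We assume that $\theta$ is toral, which means that $G^0\cap M=S$.

Let $V'=(\mathfrak g^0)^\perp=\bigoplus_{d>0}V'_d$, graded by $d_\alpha$. For $y$ in the building of $G^0$, put
$$\mathfrak j_y=\bigoplus_d V'_d\cap\mathfrak g_{y,d/2},\qquad\mathfrak h_y=\bigoplus_d V'_d\cap\mathfrak g_{y,d/2+},$$
$$\mathfrak l_y=\mathfrak g^0_{y,0+}\oplus\mathfrak h_y,\qquad K_y=\exp(\mathfrak g^0_{y,0+}\oplus\mathfrak j_y).$$
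Let $\mathcal S'$ be the Heisenberg representation of $V'$ for the form given by $X_0$. The operator $(\mathrm{ad}X/\mathrm{ad}X_0)^{1/2}$ identifies the forms given by $X$ and $X_0$, and it is the identity on graded pieces.

Since $d_{\alpha+\beta}\le\max(d_\alpha,d_\beta)$, the Campbell–Hausdorff formula shows that $\exp(Y+v)\mapsto\psi\langle X_0,Y\rangle\rho(v)$ is an action of $K_y$ on $\mathcal S'^{\,\mathfrak h_y}$. The subgroup $\exp\mathfrak l_y$ acts by $\psi_{X_0}$. We write $\mathfrak h_M,\mathfrak j_M,\mathfrak l_M,K_M$ for the corresponding objects in $M$, at a point $x$ of the building of $S$.

**Lemma 3.2.** (i) *We have $X_0+\mathfrak l_y^*\subset\mathrm{Ad}(K_y)(X_0+\mathfrak g^0_{y,0})$.*

(ii) *Suppose that $\mathrm{Ad}(g)(X_0+Y)=X_0+Y'$, where $Y,Y'\in\mathfrak g^0$ are semisimple with integral eigenvalues. Then $g\in G^0$.*

*Proof.* The map $\mathrm{ad}X_0$ sends $\mathfrak j_y$ onto $\mathfrak l_y^*\cap V'$, and the $V'$-component of $[\mathfrak j_y,\mathfrak l_y^*]$ lies strictly deeper. Successive approximation gives (i).

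For (ii), conjugate $Y$ and $Y'$ into $\mathfrak s$ over $\bar F$. The centralizer of $X_0+Y'$ lies in $G^0$, so we may assume that $g$ is a Weyl element fixing $X_0$ modulo $\mathfrak s_0$. By averaging, $g$ fixes a point of $X_0+\mathfrak s_0$. It is then a product of reflections in roots vanishing at that point, and these roots are tame. ∎

Now let $S$ be elliptic in $M$. We recall the construction in [Ka1, §§4.3, 4.7, 5.3].

(i) The $\chi$-data are as follows. If $\beta$ is asymmetric, $\chi_\beta=1$. If $\beta$ is symmetric unramified, $\chi_\beta$ is unramified quadratic. If $\beta$ is symmetric ramified, $\chi_\beta$ is the tame extension of $\kappa_\beta$ with $\chi_\beta(2a_\beta)=\lambda_{F_\beta/F_{\pm\beta}}$.

(ii) The sign character $\epsilon$ of $S$ is a product over orbits. An asymmetric or symmetric unramified orbit contributes only if it occurs in $\mathfrak j_M/\mathfrak h_M$. It then contributes the quadratic character of the residue of $\beta(s)$, taken in the multiplicative group or the norm-one group respectively. A symmetric ramified orbit contributes the toral invariant $\kappa_\beta(f_\beta)$ when $\beta(s)\equiv-1$.

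(iii) The representation $\pi(S,\theta)$ is compactly induced from the action of $SK_M$ on $\mathcal S_M^{\mathfrak h_M}$, as in [Yu]. Here $S$ acts by $\theta\epsilon$ times the finite Weil representation.

(iv) Its parameter is $\varphi={}^Lj_\chi\circ\varphi_\theta$, where ${}^Lj_\chi:{}^LS\to{}^LM$ is the embedding of [LS, §2.6].

This construction commutes with character twists and with inflation to $z$-extensions.

Put $\chi^\sharp(\mathbf s)=\prod_{\Phi_M/\Gamma}\chi_\beta(\delta_\beta)$ and $\theta^\sharp=\theta\chi^\sharp$. By (3.1), the operator $\chi^\sharp(\mathbf s)\iota(\mathbf s)$ depends only on the action of $s$ on $V_M$.

**Lemma 3.3.** *The action of $S$ in (iii) is $\theta^\sharp\iota$.*

*Proof.* On each $V_\beta$ the two actions differ by a character of $\beta(s)$. It is enough to compare traces when $\beta(s)\not\equiv1$. For such elements, (W3) shows that the trace on the $\mathfrak h_M$-fixed vectors equals the full trace.

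If $\beta$ is asymmetric, the trace of $\chi^\sharp\iota$ is $1$. If $\beta$ is symmetric unramified, take $\delta_\beta$ to be a unit. The trace is then $-1$ if $\beta$ occurs in $\mathfrak j_M/\mathfrak h_M$, and $1$ otherwise. By [Gé], the finite Weil representation has these traces multiplied by the factors of $\epsilon$.

A symmetric ramified root does not occur in $\mathfrak j_M/\mathfrak h_M$, since its contribution would be one-dimensional and symplectic. For $\beta(s)=-1$ take $\delta_\beta=a_\beta$. By (3.1) the trace is
$$\chi_\beta(a_\beta)\,\lambda_{F_\beta/F_{\pm\beta}}\,\kappa_\beta(-2f_\beta)=\kappa_\beta(f_\beta).$$
Both actions are trivial on principal units. ∎

### 3.3 The admissible embedding

For $\alpha\in\Phi_N$, let $\mathrm{sgn}_\alpha$ be the sign of the action of $\mathrm{Gal}(\bar F/F_\alpha)$ on the set of $\beta\in\Phi$ with $\langle\beta,\alpha^\vee\rangle$ odd and positive. We regard it as a character of $F_\alpha^\times$. The next statement extends to $r$ the formula of [Tam] for the standard representation of $\mathrm{GL}_n$.

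**Proposition 3.4.** *We have*
$$r\circ\varphi=\bigoplus_{\alpha\in\Phi_N/\Gamma}\mathrm{Ind}_{F_\alpha/F}\,\mu_\alpha,\qquad\mu_\alpha=\mathrm{sgn}_\alpha\cdot(\theta^\sharp\circ N_{F_\alpha/F}\circ\alpha^\sharp).$$

*Proof.* We must find the character by which ${}^Lj_\chi(W_{F_\alpha})$ acts on the root space of $\alpha^\vee$. Extend the $\chi$-data trivially to $\Phi$. The resulting embedding in ${}^LG$ is the composite of ${}^Lj_\chi$ with ${}^LM\subset{}^LG$. By [LS, (2.6.2)] we may compute it with a positive system in which $\alpha$ is simple.

We rewrite the cochain of [LS, §§2.4–2.5] as follows. The $\chi$-data define a symplectic monomial representation of $W_F$ with one line for each root. Choose basis vectors with $(e_\beta,e_{-\beta})=1$ for $\beta>0$, and write $\sigma e_{\sigma^{-1}\beta}=c_\beta(\sigma)e_\beta$. The embedding sends $\sigma$ to $\prod_{\beta>0}c_\beta(\sigma)^\beta$ times a Tits lift.

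For $\sigma\in W_{F_\alpha}$ the Tits lift fixes the simple root vector of $\alpha^\vee$. The character we seek is therefore $\prod_{\beta>0}c_\beta^{n_\beta}$, where $n_\beta=\langle\beta,\alpha^\vee\rangle$. The product $c_\beta c_{-\beta}$ is $-1$ if $\sigma^{-1}$ changes the sign of $\beta$, and $1$ otherwise. So the character equals
$$\prod_{n_\beta>0}c_\beta^{n_\beta}\cdot(-1)^{\#\{\beta>0\,:\ \sigma^{-1}\beta<0,\ n_\beta\text{ negative and odd}\}}.$$

Over one orbit of $W_{F_\alpha}$, the product of the $c_\beta$ is $\chi_\beta$ composed with the transfer. By class field theory this is the restriction of $\chi_\beta\circ N_{F_\alpha F_\beta/F_\beta}$ to $F_\alpha^\times$. The first factor is thus $\chi^\sharp\circ N_{F_\alpha/F}\circ\alpha^\sharp$.

On the roots with $n_\beta$ negative and odd, the involution $-s_\alpha$ commutes with $\sigma$ and exchanges positive and negative roots. The second factor is thus the sign of $\sigma$ on that set, which is $\mathrm{sgn}_\alpha$. ∎

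## 4. An interlude

We now define the two quantities to be compared.

If $\alpha$ is wild, stationary phase in Tate's Gauss sum gives
$$\gamma(0,\mu_\alpha,\psi\circ\mathrm{tr})\doteq g_\alpha:=\mu_\alpha(a_\alpha)^{-1}\,\psi(\mathrm{tr}\,a_\alpha)\,\mathfrak w\big(\mathrm{tr}(a_\alpha y^2/2)\big),\tag{4.1}$$
with traces from $F_\alpha$ to $F$. We define $g_\alpha$ by the same formula whenever $a_\alpha\ne0$. Put
$$A(X)=\prod_{\alpha\in\Phi_N/\Gamma}\lambda_{F_\alpha/F}\ \mathrm{sgn}_\alpha(a_\alpha)\ \mathfrak w\big(\mathrm{tr}(a_\alpha y^2/2)\big).$$
By Proposition 3.4,
$$\prod_{\Phi_N/\Gamma}\lambda_{F_\alpha/F}\,g_\alpha=\theta^\sharp(m^\sharp)\,\psi\Big(\sum_{\Phi_N} a_\alpha\Big)A(X).\tag{4.2}$$

The other quantity is a linear version of the local coefficient. Let $\mathrm{ev}_P:\mathcal S\to\mathcal S_M$ identify the $\mathfrak n$-coinvariants of $\mathcal S$ with $\mathcal S_M$, and put $\mathrm{ev}_{\bar P}=\int_{\bar{\mathfrak n}}\mathrm{ev}_P\circ\rho(v)\,dv$. We extend $\iota$ to $\mathcal S$ by
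$$\mathrm{ev}_P\circ\iota(\mathbf s)=|\det(s|\mathfrak n)|^{1/2}\,\iota(\mathbf s)\circ\mathrm{ev}_P.$$
We use the same notation for $\mathcal S'$, with $\mathfrak n\cap V'$ in place of $\mathfrak n$.

If $B$ is adapted to $X$, the image $L$ of $\mathfrak u$ in $V$ is Lagrangian. For $Q=P$ or $\bar P$, put
$$\Omega^{\rm lin}_Q(\ell')=\int_{\mathfrak u/\mathfrak u\cap\mathfrak q}\ell'\circ\mathrm{ev}_Q\circ\rho(v)\,dv.$$
Let $\ell\ne0$ be a functional on $\mathcal S_M$ invariant under the image of $\mathfrak u\cap\bar{\mathfrak p}$. We define $\Lambda(X)$, of absolute value one, by
$$\Omega^{\rm lin}_P(\ell\circ\iota(m^\sharp))\doteq\Lambda(X)\,\Omega^{\rm lin}_{\bar P}(\ell).\tag{4.3}$$
It does not depend on $B$. Indeed, two choices differ by an element of $(S/Z(G))(F)$, and commuting symplectic transformations have commuting lifts.

For $\mathrm{SL}_2$, the line $L$ is spanned by $X_\alpha-a_\alpha^{-2}X_{-\alpha}$. Completing a square gives
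$$\Lambda(X)=\mathfrak w(a_\alpha y^2/2).\tag{4.4}$$

## 5. Computing local coefficients

In this section we compare (2.3) with (4.3). We first state the result, then match the intertwining operators, and finally match the Jacquet functionals.

### 5.1 Main result

Besides $\pi(S,\theta)$, we admit certain *test representations*. These are the principal series of $M$ induced from a character $\theta$ of $T$ such that all roots are wild and, for some $c\in F^\times$, the quotient $a_\alpha/ic$ is a principal unit for all $\alpha\in\Phi_i$. They are irreducible, and $m\in Z(M)T_{0+}$.

In both cases there is a $K_M$-embedding $\nu:\mathcal S_M^{\mathfrak h_M}\to\pi$ on which $m$ acts by $\theta^\sharp\iota(m^\sharp)$. For $\pi(S,\theta)$ this is Lemma 3.3. For a test representation we use the functions supported on $B_MK_M$.

**Lemma 5.1.** *After conjugating $(S,\theta)$ in $M$ and changing $X$ modulo $\mathfrak s_0$, we may assume that $X\in E_M+\mathfrak b_M$, that $\ell\circ\nu\neq0$, and that $a_\alpha$ is a unit for each tame root.*

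*Proof.* The translates of the image of $\nu$ span $\pi$, so we can arrange that $\ell\circ\nu\ne0$. Then $\psi_X=\psi_{E_M}$ on $U_0\cap\exp\mathfrak l_M$, which means that $X+\mathfrak l_M^*$ meets $E_M+\mathfrak b_M$. Now apply Lemma 3.2(i) to $M$. Finally, add $cZ$ for a suitable $c\in\mathfrak o_F$. ∎

Suppose that $G^0\ne S$. Then $P^0=P\cap G^0$ is a Borel subgroup of $G^0$ and $S$ is elliptic in $M$. Hence $G^0_{\rm sc}$ is a restriction of scalars of $\mathrm{SL}_2$ or of a quasi-split $\mathrm{SU}_3$.

Over $\bar F$, the module $V'$ is the sum of a $G^0$-module and its dual. The basic invariant quadratic form of $\mathrm{Sp}(V')$ therefore takes even values on the cocharacters of $G^0_{\rm sc}$. By [BD, Theorem 4.7], the metaplectic double cover splits over $G^0_{\rm sc}$. The splitting is unique because this group is perfect. Let $\omega$ be the resulting action on $\mathcal S'$.

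For $s\in S_{\rm sc}$ with a lift $\mathbf s$, define scalars by
$$\iota(\mathbf s)=\eta(\mathbf s)\,\omega(s),\qquad\theta^0(s)=\theta^\sharp(\mathbf s)\,\eta(\mathbf s).$$
Then $\theta^0$ is a tame character of $S_{\rm sc}$. Put
$$R(\pi)=\frac{C(\pi)}{\theta^\sharp(m^\sharp)\,\psi(\sum_{\Phi_N} a_\alpha)\,\Lambda(X)}.$$
Define $R(\theta^0)$ in the same way for the Borel subgroup of $G^0_{\rm sc}$, using the same numbers $a_\alpha$.

**Theorem 5.2.** *If $G^0=S$, then $R(\pi)\doteq1$. Otherwise $R(\pi)\doteq R(\theta^0)$.*

### 5.2 The intertwining operator

Let $\mathcal A$ be the line through $x$ in the direction of the split centre of $M$. We order it so that $\mathfrak n\cap\mathfrak g_{y,t}$ grows with $y$. If $G^0\neq S$, it is an apartment in the tree of $G^0$.

Let $I^0$ be the principal series of $G^0_{\rm sc}$ induced from $\theta^0$, and let $J^0$ be its intertwining operator. For $y\in\mathcal A$, let $f_y\in I^0$ be the $G^0_{y,0+}$-fixed vector supported on $P^0G^0_{y,0+}$ with $f_y(1)=1$. If $G^0=S$, we take $I^0=\mathbb C$ and $J^0=1$, and we use only points of $\mathcal A$. Put
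$$\mathcal M_y=(I^0)^{G^0_{y,0+}}\otimes\mathcal S'^{\,\mathfrak h_y}.$$
The group $K_y$ acts on the second factor, and $G^0_{\rm sc}$ permutes these spaces by its diagonal action. If $y'$ is near $y$, then $\mathcal M_{y'}\subset\mathcal M_y$.

**Lemma 5.3.** *There are maps $\Psi_y:\mathcal M_y\to I_P(\pi)$ compatible with these actions and inclusions. For $y\in\mathcal A$, the function $\Psi_y(f_y\otimes\phi)$ is supported on $PK_y$ and has value $\nu(\mathrm{ev}_P\phi)$ at $1$.*

*Proof.* The stated conditions define a function, because $\nu\circ\mathrm{ev}_P$ is equivariant for $P\cap K_y$.

In general, $\mathcal M_y$ is a direct sum over the double cosets $P^0gG^0_{y,0+}$. We can choose $g$ with $gy\in\mathcal A$, and we define $\Psi_y$ on that summand by translation. The choice of $g$ is ambiguous by three kinds of elements.

(i) Elements of $S_{\rm sc}$ are harmless by Lemma 3.3 and the definition of $\theta^0$.

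(ii) For $n\in N\cap G^0$ we have $\mathrm{ev}_P\circ\omega(n)=\mathrm{ev}_P$. Indeed, the two sides differ by an $S_{\rm sc}$-invariant character of $n$.

(iii) The group $G^0_{{\rm sc},y,0+}$ acts trivially on $\mathcal S'^{\,\mathfrak h_y}$ by (W2).

By translation, compatibility with inclusions needs checking only on $f_{y'}\otimes\phi$ with $y,y'\in\mathcal A$. The vector $f_{y'}$ is the sum of the translates of $f_y$ under $\bar N\cap G^0_{y',0+}$. For $v\in\bar{\mathfrak n}\cap V'$, the vector $\mathrm{ev}_P\rho(v)\phi$ vanishes unless $v\in\mathfrak j_{y'}$. So the two functions agree. ∎

We define $\bar\Psi_y$ in the same way, using $\bar P$ and $\mathrm{ev}_{\bar P}$.

**Lemma 5.4.** *Let $y\in\mathcal A$ be a vertex of the tree, or any point if $G^0=S$. For compatible measures, $J\circ\Psi_y=\bar\Psi_y\circ(J^0\otimes1)$.*

*Proof.* We first show that a $\psi_{X_0}$-eigenvector $f\in I_{\bar P}(\pi)$ for $\exp\mathfrak l_y$ is supported on $\bar PG^0K_y$.

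Suppose that $f(g)\ne0$. Since $\pi$ is irreducible, we may multiply $g$ on the left by an element of $M$ so that $f(g)$ has a non-zero $\psi_X$-component under $\exp\mathfrak l_M$. Comparing the two characters on the intersection of their domains, we find that $\mathrm{Ad}(g)(X_0+\mathfrak l_y^*)$ meets $X_0+\mathfrak l_M^*+\bar{\mathfrak n}$. Apply Lemma 3.2(i) to $G$ and to $M$, take semisimple parts, and conjugate by $\bar N$. Lemma 3.2(ii) now gives $g\in\bar PG^0K_y$.

The stabilizer of a vertex is transitive on $\bar P^0\backslash G^0$. By equivariance it remains to compare values at $1$. The different summands of $\bar\Psi_y$ have disjoint supports, as one sees in the reductive quotient at $y$. We must therefore show that
$$\Delta_y(f\otimes\phi)=J\Psi_y(f\otimes\phi)(1)-J^0f(1)\,\nu(\mathrm{ev}_{\bar P}\phi)$$
vanishes. We do this for all $y\in\mathcal A$.

For $f=f_y$, both terms are the same integral over $\bar N\cap K_y$. This settles the case $G^0=S$.

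In the other case, $\Delta_y$ is invariant under $\bar N\cap G^0_{y,0}$. It therefore vanishes on every summand except that of the non-trivial Weyl element $w^0$ of $G^0$. It is also invariant under $\bar N\cap K_y$. Hence
$$\Delta_y(f\otimes\phi)=f(w^0)\,d(\mathrm{ev}_{\bar P}\phi)$$
for a linear map $d:\mathcal S_M^{\mathfrak h_M}\to\pi$. By Lemma 5.3, $d$ is independent of $y$.

Take an unbounded element $a$ of the split torus of $G^0_{\rm sc}$. It is central in $M$, and $w^0$ inverts it. Twisting $\pi$ by an unramified character $\xi$ multiplies the eigenvalue of $a$ on the left side by $\xi(a)$, and that on the right side by $\xi(a)^{-1}$. So $d=0$ for generic $\xi$, which suffices. ∎

### 5.3 The Jacquet functionals

Write $V=V^0\oplus V'$ and $\mathcal S=\mathcal S^0\otimes\mathcal S'$, where $V^0=\mathfrak g^0/\mathfrak s$. Since the tame $a_\alpha$ are units, the images of $\mathfrak l_y$ and $\mathfrak g^0_{y,0}\oplus\mathfrak j_y$ in $V$ are mutually dual. Let $\bar L_y$ be the corresponding reduction of $L$. Let $\bar{\mathfrak u}_y$ be the image of $\mathfrak u\cap(\mathfrak g^0_{y,0}\oplus\mathfrak j_y)$ in $\mathfrak g^0_{y,0}/\mathfrak g^0_{y,0+}$.

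**Lemma 5.5.** *Let $y\in\mathcal A$.*

(i) *We have $\mathfrak u\cap(\mathfrak s+\mathfrak g_{y,t})\subset\mathfrak g_{y,t}$ for $t=0$ and $t=0+$.*

(ii) *The Lagrangian $\bar L_y$ is a direct sum $\bar L^0_y\oplus\bar L'_y$.*

(iii) *There is a Borel subgroup $B^0$ of $G^0$ over $F$, adapted to $X$ and independent of $y$, whose nilradical $\mathfrak u^0$ has reduction $\bar{\mathfrak u}_y$.*

*Proof.* The leading term of a nilpotent element cannot be a non-zero element of a graded piece of $\mathfrak s$. This proves (i).

The algebra $\bar{\mathfrak u}_y$ consists of nilpotent elements, so its dimension is at most half that of the reduction of $V^0$. By (i), it maps onto the projection of $\bar L_y$, which is coisotropic. That projection is therefore Lagrangian. This proves (ii), and shows that $\bar{\mathfrak u}_y$ is the nilradical of a Borel subalgebra.

For (iii), pass to the splitting field $K$ of $S$. The preceding argument applies at every point of the apartment of $S$ over $K$. If we move $y$ slightly in a direction central in $G^0$, then $\mathfrak j_y$ can only shrink, and so can $\bar{\mathfrak u}_y$. By dimension, $\bar{\mathfrak u}_y$ is constant in these directions.

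Let $Q$ be a parabolic subgroup over $K$ with Levi factor $G^0$. The image $B^0_Q$ of $B\cap Q$ in $G^0$ is a Borel subgroup adapted to $X$. Move $y$ far in the central direction that is positive for $Q$. Then $\mathfrak j_y$ absorbs any given bounded subset of the nilradical of $\mathfrak q$. So $\bar{\mathfrak u}_y$ is the reduction of the nilradical of $B^0_Q$, for every $y$.

In particular, all Galois conjugates of $B^0_Q$ have the same reductions. The element $X$ is residually regular for $G^0$. Hence there is exactly one vertex of the reduced apartment where all roots of $G^0$ occur in the reduction and the reduction of $B^0_Q$ is adapted to that of $X$. Comparing the conjugates there, we see that they differ by elements of $(S/Z(G^0))(K)_{0+}$. This pro-$p$ group has trivial cohomology under $\mathrm{Gal}(K/F)$. A translate of $B^0_Q$ by it is therefore rational, and is the required group. ∎

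*Proof of Theorem 5.2.* Write $\Omega$ for the left side of (2.3). By Lemma 5.5(i) for $M$ and (W1), the functional $\ell\circ\nu$ extends uniquely to an invariant functional on $\mathcal S_M$, which we also denote by $\ell$. Put
$$\Omega^{\rm lin}=\theta^\sharp(m^\sharp)\,\Omega_P^{\rm lin}(\ell\circ\iota(m^\sharp)).$$

By Lemma 5.5(i) and (ii), the elements of $\bar L'_y$ lift to $U\cap K_y$. So on $\mathcal M_y$ the functional $\Omega\circ\Psi_y$ is the tensor product of a functional $\ell^0_y$ with an $\bar L'_y$-invariant functional.

Each $u^0\in\mathfrak u^0\cap\mathfrak g^0_{y,0}$ is congruent modulo $\mathfrak l_y$ to some $u\in\mathfrak u$. The element $\exp(-u^0)\exp u$ acts by $\psi\langle X,u-u^0\rangle$. Also $\exp u^0$ preserves $\bar L'_y$, and by (W2) it fixes the invariant functional. Hence $\ell^0_y$ is $\psi_X$-equivariant under $U^0\cap G^0_{y,0}$.

Let $x_0$ be the vertex at which the end of the tree fixed by $B^0$ branches off from $\mathcal A$. If $G^0=S$, take any point. Let $\phi_y\in\mathcal S^0$ be the characteristic function of $\bar{\mathfrak n}\cap\mathfrak g^0_{y,0+}$. For $y\ge x_0$, the space $\bar L^0_y$ is transverse to the reduction of $\mathfrak n\cap\mathfrak g^0$. By (W1) there is a unique scalar $k(y)$ such that
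$$\Omega\Psi_y(f_y\otimes\phi)=k(y)\,\Omega^{\rm lin}(\phi_y\otimes\phi)\qquad(\phi\in\mathcal S'^{\,\mathfrak h_y}).$$

We claim that $k$ is locally constant on $y\ge x_0$. Let $y'$ be near $y$. Then $f_{y'}=f_y$ and $\phi_{y'}=\phi_y$, unless $y$ is a vertex and $y'<y$. In that case $y>x_0$, so $U^0$ and $\bar N\cap G^0$ have the same reduction at $y$, and $\psi_X$ is trivial on it. The vectors $f_{y'}$ and $\phi_{y'}$ are the sums of the translates of $f_y$ and $\phi_y$ under this finite group and its Lie algebra. Both sides are thus multiplied by its order. The claim follows from Lemma 5.3.

Now take $y$ large and in general position. Both test functions are constant on a small neighbourhood of the origin in $\bar N$ or $\bar{\mathfrak n}$, and vanish outside it. Since $\mathfrak u+\mathfrak p=\mathfrak g$, both integrals are positive multiples of $\ell(\pi(m)\nu(\mathrm{ev}_P\phi))$. Hence $k(x_0)\doteq1$.

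The same argument from the other end of $\mathcal A$ applies to $\bar P$. If $G^0=S$, the theorem now follows from (2.3), (4.3) and Lemma 5.4.

Suppose that $G^0\neq S$. The character $\psi_X$ is non-trivial on $\bar{\mathfrak u}_{x_0}$, because the only rational Borel subalgebras containing the reduction of $X-X_0$ come from $P^0$ and $\bar P^0$. In rank one this forces $\ell^0_{x_0}$ to be a multiple of the Jacquet functional $\Omega^0$ for $B^0$.

The positivity of $k$ holds for $G^0$ too, by the same proof. So there is a single non-zero functional $\beta_P$ on $\mathcal S'^{\,\mathfrak h_{x_0}}$ such that, at $x_0$,
$$\Omega\circ\Psi_{x_0}\doteq\Omega^0\otimes\beta_P,\qquad\Omega^{\rm lin}\doteq\Omega^{0,\rm lin}\otimes\beta_P.$$
There is a functional $\beta_{\bar P}$ with the same properties for $\bar P$. Insert these expressions in (2.3) and (4.3), and use Lemma 5.4. The ratio $\beta_P/\beta_{\bar P}$ cancels, and we obtain $R(\pi)\doteq R(\theta^0)$. ∎

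## 6. Weil indices and χ-data

### 6.1 Main result

**Theorem 6.1.** *There is a constant $c_G$ such that $\Lambda(X)=c_GA(X)$ for all $X\in E_M+\mathfrak b_M$ that are regular semisimple in $\mathfrak g$. It does not depend on the torus that centralizes $X$.*

We need three lemmas. They concern only Weil representations, and they hold over every finite extension of $F$.

### 6.2 Three lemmas

**Lemma 6.2.** *There is a Witt class $q\in W(F(c))$ with the following property. Over each finite extension $K$, the function $c\mapsto(\Lambda/A)(X+cZ)$ is a constant multiple of the Weil index of $q(c)$, for all but finitely many $c\in K$. Moreover, $\Lambda$ is locally constant on the regular set.*

*Proof.* The factors $\lambda_{F_\alpha/F}$ in $A$ do not depend on $c$. The sign $\mathrm{sgn}_\alpha(a_\alpha)$ is a Hilbert symbol, and so it is the Weil index of a quaternion norm form. The varying part of $A$ is therefore the Weil index of the transfer of a form over the étale algebra of $\Phi_N$. This construction commutes with base change.

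We turn to $\Lambda$. Let $L_M\subset V_M$ be the Lagrangian that fixes $\ell$. Let $\ell'$ be the $m^{-1}L_M$-invariant functional obtained from $\ell$ by integration. If we put $\ell'$ in place of $\ell\circ\iota(m^\sharp)$ in (4.3), the scalar is a cyclic composite of canonical intertwiners. By [Pe] it is the Weil index of the Maslov form of the four Lagrangians
$$L,\quad m^{-1}L_M+\mathfrak n,\quad L_M+\mathfrak n,\quad L_M+\bar{\mathfrak n}.$$

By Lemma 3.1 and the character formula of [Th], the ratio $\ell\circ\iota(m^\sharp)/\ell'$ is $\mathfrak w(q_{m^\sharp})$ times the Weil index of another Maslov form. The Lagrangians here are the graph of $m$, the diagonal, and $L_M\oplus L_M$. If $m$ is not regular, we first write it as a quotient of two regular elements, which adds one more Maslov form.

All these forms are defined over $F(c)$ and commute with base change. Finally, $\Lambda$ is continuous and takes values in the eighth roots of unity, so it is locally constant. ∎

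In the next lemma, $X_0\in\mathfrak s$ is regular in $\mathfrak m$ and has an adapted Borel subgroup in $M$ over $F$. Let $G^0$ be its centralizer in $G$, and define $V'$, $\omega$ and $\eta$ as in section 5.1. Let $m^0$ and $\Lambda^0$ be the analogues of $m$ and $\Lambda$ for $G^0$.

**Lemma 6.3.** *The quotient $\Lambda(X)\big/\big(\eta(m^{0\sharp})\Lambda^0(X)\big)$ is constant for regular $X\in\mathfrak s$ near $X_0$.*

*Proof.* We choose the pinning analytically in $X$ so that $X\in E_M+\mathfrak b_M$. The elements $n_\pm$ of section 2.3 have poles at $X_0$, and we first isolate these.

Since $\mathrm{ad}X_0$ is invertible on $V'$, we can solve degree by degree for a factorization $n_\pm=n'_\pm n^0_\pm$. Here $n^0_\pm\in G^0$, and both $n'_\pm$ and $\xi_\pm=\mathrm{Ad}(n^0_\pm)X$ are analytic at $X_0$. The elements $\xi_\pm$ stay regular at $X_0$, being conjugate to $X+e_\pm$.

The element $m'=m/m^0$ is analytic at $X_0$. We replace $n^0_+$ and $\xi_+$ by their conjugates under $m'^{-1}$. By (2.2),
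$$h=n^0_+\,m^0\,(n^0_-)^{-1}$$
is then analytic at $X_0$, and it carries $\xi_-$ to $\xi_+$. This expression lifts $h$ to $G^0_{\rm sc}$. The lift is analytic too, because it is a meromorphic lift through a finite étale map.

The space $\mathfrak p/\mathfrak g_{\xi_+}$ is coisotropic in $\mathfrak g/\mathfrak g_{\xi_+}$, with reduction $V_M$. Let $\mathcal S_+$ be the Heisenberg representation induced from $\mathcal S_M$ through it. Define $\mathcal S_-$ in the same way from $\xi_-$ and $\bar{\mathfrak p}$. These spaces, and the images of $L$ under $\mathrm{Ad}(n^0_\pm)$, form vector bundles near $X_0$. After a local trivialization, the Jacquet functionals $\Omega_+$ and $\Omega_-$ built from $\ell\circ\iota(m'^\sharp)$ and $\ell$ are continuous and non-zero at $X_0$.

Transport by $n^0_\pm$ identifies $\mathcal S$ with $\mathcal S_\pm$. It turns $\iota(m^{0\sharp})$ into an operator $\mathcal T:\mathcal S_-\to\mathcal S_+$ covering $\mathrm{Ad}(h)$, and
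$$\Omega_+\circ\mathcal T\doteq\Lambda(X)\,\Omega_-.$$
We normalize all operators to be unitary.

We have $\mathfrak g/\mathfrak g_{\xi_\pm}=\mathfrak g^0/\mathfrak g_{\xi_\pm}\oplus V'$. The operator $(\mathrm{ad}\xi_\pm/\mathrm{ad}X_0)^{1/2}$ identifies the form on $V'$ with that of $X_0$, equivariantly for $G^0$. On this summand the transport is $\omega(n^0_\pm)$, by (ii) in the proof of Lemma 5.3. Hence
$$\mathcal T=\mathcal T^0\otimes\eta(m^{0\sharp})\,\omega(h).$$

For $G^0$ itself, the Borel subgroup $P^0$ is adapted to $\xi_-$, including at $X_0$. It gives continuous non-zero Jacquet functionals with $\Omega^0_+\circ\mathcal T^0\doteq\Lambda^0(X)\Omega^0_-$. So $\mathcal T^0/\Lambda^0$ extends continuously to $X_0$. The same is then true of $\mathcal T/(\eta\Lambda^0)$, and of the quotient in the statement. That quotient takes finitely many values, so it is constant near $X_0$. ∎

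**Lemma 6.4.** *Suppose that $G^0$ has only the roots $\pm\alpha$, with $\alpha$ rational over $F$. Then $\eta(\alpha^\sharp(t))=\mathrm{sgn}_\alpha(t)$.*

*Proof.* A root $\beta$ with $\langle\beta,\alpha^\vee\rangle\ne0$ is asymmetric. So $\iota(\alpha^\sharp(t))$ is the natural dilation action on the non-zero weight spaces, and is trivial on the zero weight space. Write
$$V'=\bigoplus_{j\le3}\mathrm{Sym}^j\otimes W_j$$
as a representation of $\mathrm{SL}_2$. We treat the summands separately.

(i) If $j$ is even, then $W_j$ is symplectic. A Lagrangian of $W_j$ gives an $\mathrm{SL}_2$-stable polarization, in which $\omega$ is the natural action. There is no contribution to $\eta$.

(ii) The space $W_1$ is quadratic of even dimension. By the usual formulas for the Weil representation, it contributes its discriminant character. Over $\bar F$ it is a sum of hyperbolic planes $\mathfrak g_\beta\oplus\mathfrak g_{\alpha-\beta}$. The discriminant character is the Galois action on the two families of maximal isotropic subspaces. It is therefore the sign of the permutation of these roots $\beta$.

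(iii) The space $W_3$ is also quadratic of even dimension, and we diagonalize it. The cover splits on each $\mathrm{Sym}^3\otimes\langle b\rangle$, because $1^2+3^2$ is even. The resulting character of $t$ is quadratic, since $\alpha^\vee(t)$ is conjugate to its inverse. It is independent of $b$, as one sees by conjugating with $\mathrm{diag}(b,1)$. The total contribution is trivial.

In case (iii), the map $\beta\mapsto\beta+\alpha$ matches the roots of weights $1$ and $3$. So these roots do not contribute to $\mathrm{sgn}_\alpha$ either. ∎

### 6.3 Proof of Theorem 6.1

*Constancy along a line.* By local constancy, we may assume that at most one pair of roots vanishes at each geometric point of the line $X+cZ$.

Let $c_0$ be a closed point of this line, with residue field $K$. We claim that, over $K$, the function $\Lambda/A$ is constant on a punctured neighbourhood of $c_0$. This is clear if no root vanishes at $c_0$. If $\alpha$ vanishes, it is rational over $K$. By Lemmas 6.3 and 6.4 and by (4.4), both $\Lambda$ and $A$ are then constant multiples of $\mathrm{sgn}_\alpha(a_\alpha)\mathfrak w(a_\alpha y^2/2)$. This proves the claim.

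Let $q_1\in W(K)$ be the second residue at $c_0$ of the class $q$ of Lemma 6.2. By the claim, $\mathfrak w(tq_1)$ is independent of $t\in K^\times$. So $q_1$ has even dimension and trivial discriminant, that is, $q_1\in I^2(K)$.

Milnor's sequence [Mi, Theorem 5.3 and Lemma 5.7]
$$0\to I^n(F)\to I^n(F(c))\to\bigoplus_{c_0}I^{n-1}(F(c_0))\to0$$
is exact, and so is its analogue for the Witt group. Hence $q\in W(F)+I^3(F(c))$. Since $I^3(F)=0$, the function $\Lambda/A$ is constant on the regular part of the line.

*The value at infinity.* Multiplying $X$ by a square changes neither $\Lambda$ nor $A$. Indeed, it changes $m^\sharp$ by the square of an element that acts on $\mathcal S_M$ by a sign. Let $c$ be a large square. Dividing $X+cZ$ by $c$ and conjugating by a value of $2\rho_M^\vee$, we may assume that $X=Z+Y$ with $Y\in E_M+\mathfrak b_M$ arbitrarily close to $E_M$.

Choose tame $\chi$-data of order dividing $4$ for the centralizer of $X$. We show that $\chi^\sharp(m^\sharp)\Lambda(X)$ and $\chi^\sharp(m^\sharp)A(X)$ are both independent of such $Y$.

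The spaces $\mathfrak m/\mathfrak m_X$, $V$ and $L$, and the element (2.2), vary continuously with $Y$, including at $Y=E_M$. Write $m=zu$, where $z=\prod_i\prod_{\Phi_i}\alpha^\vee(i)^{-1}$ is central in $M$ and $u$ is topologically unipotent. Since $p$ is odd, $u$ has a unique topologically unipotent lift to the eightfold metaplectic cover, and this lift is continuous in $Y$. For semisimple $X$ it equals $\chi^\sharp\iota(m^\sharp)$. So $\chi^\sharp(m^\sharp)\Lambda(X)$ extends to a locally constant function near $Y=E_M$.

On the other side, consider the tame representation $V_i=r_i\circ{}^Lj_\chi|_{W_F}$. Its determinant is $\det r_i|_{W_F}$, because the embedding sends $W_F$ into $\hat M_{\rm der}\rtimes W_F$. Choose a character $\mu$ of $F^\times$ with $\mu(\exp y)=\psi(by)$, where $b$ is $i$ times a large fourth power. By [De, Lemma 4.16],
$$\gamma(0,V_i\otimes\mu,\psi)=\det V_i(b)^{-1}\,\gamma(0,\mu,\psi)^{\dim V_i}.$$
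Expand both sides using Proposition 3.4 and (4.1). We find that the part of $\chi^\sharp(m^\sharp)A(X)$ indexed by $\Phi_i$ equals
$$\det V_i(b)^{-1}\,\mathfrak w(iy^2/2)^{\dim V_i}.$$
This does not depend on $Y$. ∎

### 6.4 The end of the proof of Theorem 1.1

We first show that, for $\pi=\pi(S,\theta)$ and for the test representations,
$$C(\pi)\doteq c_G\,\gamma(0,r\circ\varphi,\psi).\tag{6.1}$$
If there are no tame roots, this follows from Theorems 5.2 and 6.1 together with (4.1) and (4.2).

Suppose that there are tame roots. Let $\mu^0_\alpha$ and $\mathrm{sgn}^0_\alpha$ be the characters of section 3.3 for $(G^0_{\rm sc},\theta^0)$. We claim that $\mu^0_\alpha=\mu_\alpha$. Their quotient is
$$\zeta_\alpha=(\eta\circ N_{F_\alpha/F}\circ\alpha^\sharp)\cdot\mathrm{sgn}^0_\alpha/\mathrm{sgn}_\alpha.$$

By [Kot, Theorem 5.1], the torsor of Borel subgroups of $M$ adapted to $X$ is the splitting invariant for the $a$-data $a_\beta$. It is unchanged when these are multiplied by principal units. So $X_0$ has a rational adapted Borel subgroup in $M$, and Lemma 6.3 applies. Combining that lemma with Theorem 6.1 for $G$ and for $G^0_{\rm sc}$, we find that $\prod\zeta_\alpha(a_\alpha)$ is constant for regular elements near $X_0$. The product runs over the tame orbits in $\Phi_N$.

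For $\mathrm{SL}_2$ there is one orbit and $a_\alpha$ is an arbitrary small element, so $\zeta_\alpha=1$. For $\mathrm{SU}_3$ the product has the form $\zeta_1(a)\zeta_2(\mathrm{tr}\,a)$. Varying $a$ near an element of trace zero gives $\zeta_2=1$, and then $\zeta_1=1$. This proves the claim.

Equation (6.1) holds for the test representations of the torus of $G^0_{\rm sc}$. Every character of this torus is a quotient of two such characters. By (S1) and (S2), the equation therefore holds for $\theta^0$. Using the claim, we obtain
$$R(\theta^0)\doteq\prod_{\alpha\text{ tame}}\gamma(0,\mu_\alpha,\psi\circ\mathrm{tr})/g_\alpha,$$
again a product over orbits in $\Phi_N$. Theorems 5.2 and 6.1 and equation (4.2) now give (6.1).

Next compare (6.1) with (S1) and (S2) for the test representations of $M$. Quotients of their central characters separate the points of $Z(M)$. Hence $z=1$ and $c\doteq c_G$ in (S1). For $\pi=\pi(S,\theta)$ and all its unramified twists, it follows that
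$$\prod_i\gamma(0,\pi,r_i,\psi)\doteq\prod_i\gamma(0,r_i\circ\varphi,\psi).$$
By (S3) and induction on the number of constituents, the two sides of (1.1) differ, for each $i$, by a positive constant that is invariant under unramified twists. Twist $\pi$ so that it is unitary. Both sides then have absolute value one on $\mathrm{Re}\,s=1/2$, by (S4) and its Galois analogue. So the constant is $1$.

For unitary $\pi$, the $L$-factor on each side is determined by the numerator of the $\gamma$-factor. The $L$-factors therefore agree, and so do the $\varepsilon$-factors. The general case follows by twisting. ∎
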